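# Convexity and high-frequency stability of mixed Dirichlet–Neumann scattering problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which smooth connected obstacles in $\mathbb R^n$, $n\ge2$, scatter stably at high frequency under all boundary conditions of Zaremba type: they are exactly the convex ones. For a convex obstacle the optimal bound $C/k$ on the cut-off resolvent holds, together with a resonance-free strip, uniformly over all partitions of the boundary into Dirichlet and Neumann portions. Neither regularity of the partition nor a lower bound on the curvature is required. For every non-convex obstacle and every large wavenumber $k$, in contrast, finitely many small Dirichlet patches can trap a wave and make the resolvent larger than $\exp(ck^{1/3})$, even if no ray is trapped. An upper bound $\exp(Ck)$, valid for all obstacles and uniform over all partitions, is also established. Consequences for local energy decay and for Galerkin methods are given.

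## 1 Introduction

The subject of this paper is the high-frequency behavior of waves scattered by a smooth obstacle $K\subset\mathbb R^n$ whose boundary $\Gamma$ is sound-soft on a portion $D$ and sound-hard on the rest. With $\Omega=\mathbb R^n\setminus K$, we study outgoing solutions of the Zaremba problem

$$
\begin{aligned}
\Delta u+k^2u&=-f&&\text{in }\Omega,\\
u&=0&&\text{on }D,\\
\partial_\nu u&=0&&\text{on }\Gamma\setminus D.
\end{aligned}\tag{1.1}
$$

Akhmetgaliyev and Bruno [1] developed integral equation solvers for this problem in the plane and applied them at high frequency to a disc and a non-convex kite. They handled spurious resonances by analytic continuation in $k$. A wavenumber-explicit theory of such methods requires one to know how large the solution operator is, and how far it continues below the real axis. When $D$ is a design variable, as in the metasurface problems of [2], the answers are needed uniformly in $D$.

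Fix a ball $B_R\supset K$, and let $\mathcal C(k)$ be the smallest constant such that

$$\|u\|_{L^2(\Omega\cap B_R)}\le\mathcal C(k)\|f\|_{L^2(\Omega)}$$

for all $f$ supported in $B_R$ and *all* measurable $D\subset\Gamma$. It is shown below that, for large $k$:

1. If $K$ is convex, then $c/k\le\mathcal C(k)\le C/k$, and all the problems (1.1) share a resonance-free strip (Theorem 4.1).
2. If $K$ is not convex, then $\exp(ck^{1/3})\le\mathcal C(k)\le\exp(Ck)$ (Theorems 4.2 and 4.3).

For pure boundary conditions, stability is governed by the trapping of billiard rays. For the family of Zaremba conditions it is governed by convexity: an arbitrarily shallow dent in a star-shaped obstacle destroys every polynomial bound.

The main difficulty comes from the Dirichlet–Neumann junctions. Solutions of the problem introduced by Zaremba [24] generally fail to lie in $H^{3/2}$ even when the junction is smooth (Shamir [18]). An arbitrary set $D$ may moreover have structure at every scale, so that no law of reflection is available.

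For pure boundary conditions, the basic results are due to Lax, Morawetz and Phillips [13] (1963: exponential decay outside star-shaped sound-soft obstacles); Morawetz [17], Vainberg [21], and Melrose and Sjöstrand [16] (1975–1982: the bound $C/k$ in nontrapping geometries); and Burq [4] (1998: the bound $e^{Ck}$ for all smooth obstacles). Jin [12] obtained resonance-free regions for strictly convex obstacles with a fixed smooth Robin coefficient.

The closest work on Zaremba conditions is that of Cornilleau and Robbiano, which concerns damped waves in bounded domains with a fixed smooth junction. Reference [7] proves logarithmic decay. Reference [8] proves exponential decay under a geometric condition that requires rays to reach the damping without glancing at the junction. Arbitrary open subsets of a *flat* surface are covered by the coercivity estimates of Chandler-Wilde and Hewett [5] for planar screens, which build on work of Ha-Duong and use the Fourier transform. Theorem 3.2 below is a counterpart of those estimates for convex surfaces.

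Several known ideas enter the proofs. The convex case uses complex scaling up to the boundary, as in Hargé and Lebeau [11] and Sjöstrand and Zworski [20], but here no boundary condition is imposed on the scaled problem. The non-convex case starts from a curved version of the finite-energy Airy beam [19] and ends with boundary homogenization [6, 9]. The general upper bound follows the Carleman strategy of [4, 14].

After the preliminaries of Section 2, Section 3 reduces (1.1) to a boundary equation and proves that this equation is coercive for convex obstacles. Section 4 states and proves the main theorems. Section 5 gives applications, Section 6 contains concluding remarks, and an appendix supplies the homogenization lemma.

## 2 Preliminaries

Throughout, $K$ is the closure of a bounded connected open set in $\mathbb R^n$, $n\ge2$, with $C^\infty$ boundary $\Gamma$ and connected complement $\Omega$. The unit normal $\nu$ points into $\Omega$, and $d(x)$ is the distance from $x$ to $K$. Balls $B_R$ are open and centered at the origin, and $\Omega_R=\Omega\cap B_R$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the duality extending the inner product of $L^2(\Gamma)$, and we set

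$$\|u\|_{1,k,O}^2=\|\nabla u\|_{L^2(O)}^2+(1+|k|^2)\|u\|_{L^2(O)}^2 .$$

The outgoing fundamental solution of $-\Delta-k^2$ is denoted by $G_k$. For traces, layer potentials and Rellich's lemma we refer to [15]. Constants $c,C>0$ never depend on $k$ or $D$.

For measurable $D\subset\Gamma$ let

$$X_D=\{g\in H^{1/2}(\Gamma):g=0\text{ a.e. on }D\},\qquad V_D=\{u\in H^1(\Omega):u|_\Gamma\in X_D\}.$$

The boundary conditions in (1.1) mean that

$$u|_\Gamma\in X_D,\qquad\langle\partial_\nu u,g\rangle=0\quad\text{for all }g\in X_D.\tag{2.1}$$

They define a self-adjoint Laplacian with form domain $V_D$. For $\operatorname{Im}k>0$ we denote its resolvent $(-\Delta-k^2)^{-1}$ by $\mathcal R_D(k)$. For real $k\neq0$ and $f\in L^2(\Omega_R)$, Rellich's lemma and the Fredholm alternative give a unique outgoing solution, also denoted by $\mathcal R_D(k)f$. Thus

$$\mathcal C(k)=\sup_D\|\mathcal R_D(k)\|_{L^2(\Omega_R)\to L^2(\Omega_R)}.$$

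The functions $u=\chi e^{ikx_1}$, $\chi\in C_c^\infty(\Omega_R)$, show that $\mathcal C(k)\ge c/k$ for $k\ge1$.

**Remark 2.1.** The upper bounds in this paper use only that $X_D$ is a closed subspace of $H^{1/2}(\Gamma)$. They therefore also hold when vanishing on $D$ is understood in the sense of capacity.

We use the following classical result on the pure Dirichlet problem $D=\Gamma$; see [16, 17, 21, 22] and [10, Ch. 4]. If $K$ is convex and $k_0>0$, there is $a\in(0,1]$ such that $\mathcal R_\Gamma(k):L^2(\Omega_R)\to H^1(\Omega_R)$ continues holomorphically to $|\operatorname{Re}k|\ge k_0$, $|\operatorname{Im}k|\le a$, and there

$$\|\mathcal R_\Gamma(k)f\|_{1,k,\Omega_R}\le C\|f\|.\tag{2.2}$$

For odd $n$ one may take $k_0=0$.

## 3 Boundary equation formulation

In this section $K$ is convex. Let $P(k)g$ be the outgoing solution of the homogeneous Helmholtz equation with trace $g\in H^{1/2}(\Gamma)$, and let $\Lambda(k)g=\partial_\nu P(k)g$. Both operators continue holomorphically along with $\mathcal R_\Gamma(k)$. The function

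$$u=\mathcal R_\Gamma(k)f+P(k)g\tag{3.1}$$

solves (1.1) if and only if $g\in X_D$ and

$$\langle\Lambda(k)g,g'\rangle=-\langle\partial_\nu\mathcal R_\Gamma(k)f,g'\rangle\quad\text{for all }g'\in X_D.\tag{3.2}$$

The set $D$ enters (3.2) only through the subspace $X_D$. Coercivity of $\Lambda(k)$ on all of $H^{1/2}(\Gamma)$ will therefore settle every Zaremba problem at once.

Fix $g\ne0$ and regard $\lambda(E)=\langle\Lambda(k)g,g\rangle$ as a function of $E=k^2$. For $\operatorname{Im}E>0$, with $k$ in the first quadrant, Green's formula gives

$$\lambda(E)=E\|P(k)g\|^2-\|\nabla P(k)g\|^2,\tag{3.3}$$

so that $0<\arg\lambda<\pi$. Convexity confines $\lambda$ to a smaller sector.

**Lemma 3.1.** *There is a constant $C_0$, depending only on $K$, such that $\pi/4\le\arg\lambda(E)<\pi$ whenever $\operatorname{Im}E>C_0$.*

*Proof.* We must show that $\operatorname{Im}(e^{-i\pi/4}\lambda)\ge0$. It suffices to do so when $u=P(k)g$ is a finite linear combination of functions $G_k(\cdot-y)$ with $y$ interior to $K$, because the traces of these functions span a dense subspace of $H^{1/2}(\Gamma)$. Indeed, a density that annihilates them has a single-layer potential that vanishes in $K$. The potential then vanishes in $\Omega$ as well, and so the density is zero.

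Choose a smooth even convex function $m$ with $m(t)=|t|$ for $|t|\ge1$. With $\varphi_1=d^2/2$, $\varphi_2=|x|^2-c_0$ and $c_0$ large, put

$$\varphi=\tfrac12\big(\varphi_1+\varphi_2+m(\varphi_1-\varphi_2)\big).$$

This regularized maximum is convex on $\mathbb R^n$, smooth on $\overline\Omega$ and positive in $\Omega$. It equals $d^2/2$ near $K$ and $|x|^2-c_0$ near infinity.

Let $z(x)=x+i\nabla\varphi(x)$. For $x\in\Omega$ and $y\in K$, convexity gives

$$\operatorname{Im}\big[(z(x)-y)\cdot(z(x)-y)\big]=2(x-y)\cdot\nabla\varphi(x)\ge2\varphi(x)>0 .$$

The square root $\varrho$ of the bracket thus lies in the first quadrant, and $0<\arg(k\varrho)<\pi$. By the Hankel function formula for $G_k$, the function $u$ extends to a holomorphic Helmholtz solution near $z(\overline\Omega)$. Since $\varrho=(1+2i)|x|+O(1)$ at infinity, $\tilde u=u\circ z$ and its gradient decay exponentially.

Set $J=I+i\nabla^2\varphi$, $A=J^{-2}$ and $b=\exp(\frac12\operatorname{tr}\log J)$, so that $b^2=\det J$. The change of variables gives $\operatorname{div}(b^2A\nabla\tilde u)+Eb^2\tilde u=0$. Hence $v=b\tilde u$ satisfies

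$$\operatorname{div}(A\nabla v)+(E-q)v=0,\qquad q=b^{-1}\operatorname{div}(A\nabla b).$$

The function $q$ is smooth on $\overline\Omega$ and vanishes near infinity. Let $C_0=\sup|q|$. The symmetric matrix $\operatorname{Im}A$ is negative semidefinite, because $\operatorname{Im}(1+it)^{-2}\le0$ for $t\ge0$. Green's formula therefore yields

$$\operatorname{Im}\int_\Gamma(\nu\cdot A\nabla v)\,\bar v\,dS\ge(\operatorname{Im}E-C_0)\|v\|^2\ge0.\tag{3.4}$$

On $\Gamma$ we have $\nabla^2\varphi=\nu\otimes\nu$. Thus $A\nu=\nu/(2i)$, $|b|^2=\sqrt2$ and $\partial_\nu\tilde u=(1+i)\partial_\nu u$. Near $\Gamma$ we have $\nabla^2\varphi=\nabla d\otimes\nabla d+d\nabla^2d$, which gives $\partial_\nu\log b=\frac i2\Delta d$ on $\Gamma$. Consequently

$$\int_\Gamma(\nu\cdot A\nabla v)\,\bar v\,dS=e^{-i\pi/4}\lambda(E)+\frac{\sqrt2}4\int_\Gamma(\Delta d)|g|^2dS .$$

The last term is real, so the lemma follows from (3.4). ∎

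Let $\omega=e^{-5\pi i/8}$. For $s>\max(C_0,2)$ put $E_*=s^2+is$ and $u_*=P(\sqrt{E_*})g$, and define

$$|g|_s^2=\operatorname{Re}\big(\omega\lambda(E_*)\big).$$

By Lemma 3.1 and the real and imaginary parts of (3.3),

$$\cos(3\pi/8)\,|\lambda(E_*)|\le|g|_s^2\le|\lambda(E_*)|,\qquad\|u_*\|_{1,s,\Omega}\le Cs^{1/2}|g|_s.\tag{3.5}$$

In particular, for each $s$, $|\cdot|_s$ is an equivalent Hilbert norm on $H^{1/2}(\Gamma)$.

**Theorem 3.2.** *Let $K$ be convex. There are $s_1,\varepsilon>0$ such that, for $s=\operatorname{Re}k\ge s_1$, $|\operatorname{Im}k|\le\varepsilon$, $g,g'\in H^{1/2}(\Gamma)$ and $f\in L^2(\Omega_R)$,*

$$\operatorname{Re}\big(\omega\langle\Lambda(k)g,g\rangle\big)\ge c|g|_s^2,\qquad|\langle\Lambda(k)g,g'\rangle|\le C|g|_s|g'|_s,\tag{3.6}$$

$$\|P(k)g\|_{1,k,\Omega_R}\le Cs^{1/2}|g|_s,\qquad|\langle\partial_\nu\mathcal R_\Gamma(k)f,g\rangle|\le Cs^{-1/2}\|f\|\,|g|_s.\tag{3.7}$$

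*Proof.* Take $k_0=1$ in (2.2). We first prove the upper bounds on the whole disc $|E-s^2|\le as$, where $|k-s|\le a$. Let $\chi\in C_c^\infty(B_R)$ equal one near $K$. Then

$$P(k)g=\chi u_*+\mathcal R_\Gamma(k)F,\qquad F=(E-E_*)\chi u_*+[\Delta,\chi]u_*.\tag{3.8}$$

By (3.5), $\|F\|\le Cs^{1/2}|g|_s$, and (2.2) gives the first bound in (3.7). The function $(\Delta+E)(\chi\bar u_*)$ obeys the same estimate as $F$. For $w=\mathcal R_\Gamma(k)f$, Green's formula reads

$$\langle\partial_\nu w,g\rangle=\int_\Omega\big(f\chi\bar u_*+w\,(\Delta+E)(\chi\bar u_*)\big)\,dx .$$

Since $\|u_*\|\le Cs^{-1/2}|g|_s$ and $\|w\|_{L^2(\Omega_R)}\le Cs^{-1}\|f\|$, this proves the second bound in (3.7).

Applying that bound with $f=F$ in (3.8), we obtain $|\lambda(E)|\le C|g|_s^2$. Polarization gives the second bound in (3.6), and Cauchy's estimate gives

$$|\lambda'(E)|\le Cs^{-1}|g|_s^2\quad\text{for }|E-s^2|\le as/2.\tag{3.9}$$

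We turn to the lower bound. By Lemma 3.1, the function $\Psi=(e^{-i\pi/4}\lambda)^{4/3}$ has nonnegative imaginary part in the half-plane $\operatorname{Im}E>C_0$. The Schwarz–Pick lemma gives $|\Psi'|\le|\Psi|/(\operatorname{Im}E-C_0)$. Let $0<\varepsilon\le a/6$, $s\ge2C_0/\varepsilon$ and $E_1=s^2+i\varepsilon s$. Integration from $E_1$ to $E_*$ yields

$$|\lambda(E_1)|\ge\Big(\frac{\varepsilon s-C_0}{s-C_0}\Big)^{3/4}|\lambda(E_*)|\ge(\varepsilon/2)^{3/4}|g|_s^2 .$$

If $\operatorname{Re}k=s$ and $|\operatorname{Im}k|\le\varepsilon$, then $|k^2-s^2|\le3\varepsilon s$. Lemma 3.1 at $E_1$ and (3.9) now give

$$\operatorname{Re}\big(\omega\lambda(k^2)\big)\ge\big(\cos(3\pi/8)(\varepsilon/2)^{3/4}-C\varepsilon\big)|g|_s^2,$$

with $C$ independent of $\varepsilon$. Since $3/4<1$, the coefficient is positive for small $\varepsilon$. ∎

## 4 High-frequency behavior of the solutions of problem (1.1)

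Call a point of $\Gamma$ *concave* if some unit-speed geodesic of $\Gamma$ has acceleration $\kappa\nu$ with $\kappa>0$ at that point. The concave points form a relatively open set. If there are none, then $K$ is locally convex, and hence convex by the Tietze–Nakajima theorem. Every non-convex obstacle therefore has concave points.

**Theorem 4.1.** *Let $K$ be convex and $k_0>0$. There are $a_0,C>0$ such that, for every $D$, the operator $\mathcal R_D(k):L^2(\Omega_R)\to H^1(\Omega_R)$ continues holomorphically to $|\operatorname{Re}k|\ge k_0$, $|\operatorname{Im}k|\le a_0$, and there*

$$\|\mathcal R_D(k)f\|_{1,k,\Omega_R}\le C\|f\|.$$

*For odd $n$ one may take $k_0=0$.*

**Theorem 4.2.** *Let $K$ be non-convex, and let $B\subset B_R$ be any open ball containing a concave point.*

1. *There are $c,k_1>0$ with the following property. For every $k\ge k_1$ there is a finite union $D\subset\Gamma\cap B$ of disjoint smooth discs (arcs, if $n=2$), of arbitrarily small total measure, and a nonzero $v\in H^1(\Omega)$ with compact support in $B$, such that $v$ satisfies (2.1) and*
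$$\|(\Delta+k^2)v\|\le e^{-ck^{1/3}}\|v\|.\tag{4.1}$$
*Moreover, $\|\mathcal R_{D'}(k)\|_{L^2(\Omega_R)\to L^2(\Omega_R)}\ge e^{ck^{1/3}}$ whenever $D'\cap B=D$.*

2. *For every positive function $\epsilon(k)$ tending to zero as $k\to\infty$, there is a single countable union $D\subset\Gamma\cap B$ of such discs, and a sequence $k_j\to\infty$, such that*
$$\|\mathcal R_D(k_j)\|_{L^2(\Omega_R)\to L^2(\Omega_R)}\ge\exp\big(\epsilon(k_j)k_j^{1/3}\big).$$

**Theorem 4.3.** *For every obstacle $K$ there are $C,k_1>0$ such that $\mathcal C(k)\le e^{Ck}$ for $k\ge k_1$.*

The first two theorems give the announced characterization.

**Corollary 4.4.** *The following are equivalent:* (i) *$K$ is convex;* (ii) *$\mathcal C(k)=O(1/k)$ as $k\to\infty$;* (iii) *for each $D$, the norm of $\mathcal R_D(k)$ on $L^2(\Omega_R)$ grows at most polynomially as $k\to\infty$.*

### 4.1 Proof of Theorem 4.1

Let $s=\operatorname{Re}k\ge s_1$ and $|\operatorname{Im}k|\le\varepsilon$. By Theorem 3.2 and the Lax–Milgram lemma, equation (3.2) has a unique solution $g\in X_D$. This solution is holomorphic in $k$ and satisfies $|g|_s\le Cs^{-1/2}\|f\|$. Formula (3.1) then provides the continuation, and (2.2) and (3.7) give the bound.

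For real $k\in[k_0,s_1]$ we claim that

$$|\langle\Lambda(k)g,g\rangle|\ge c\|g\|_{H^{1/2}(\Gamma)}^2.\tag{4.2}$$

By continuity it suffices to prove this for each fixed $k$. If it fails for some $k>0$, there are unit vectors $g_j\rightharpoonup g$ with $\langle\Lambda(k)g_j,g_j\rangle\to0$. The operator $\Lambda(k)-\Lambda(i):H^{1/2}\to H^{-1/2}$ is compact by elliptic regularity, and

$$-\langle\Lambda(i)g_j,g_j\rangle=\|P(i)g_j\|_{H^1(\Omega)}^2\ge c.$$

Taking imaginary parts gives $\operatorname{Im}\langle\Lambda(k)g,g\rangle=0$, so $g=0$ by Rellich's lemma. Compactness then gives $\langle\Lambda(i)g_j,g_j\rangle\to0$, a contradiction. For odd $n$ and $k=0$, (4.2) follows from $-\langle\Lambda(0)g,g\rangle=\|\nabla P(0)g\|^2$ and the Sobolev inequality.

Estimate (4.2) persists in a complex neighborhood of $[k_0,s_1]$, where the Lax–Milgram lemma applies uniformly in $D$. The case $\operatorname{Re}k<0$ follows by complex conjugation. ∎

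### 4.2 A localized whispering-gallery wave

The proof of Theorem 4.2 starts from a standing wave that is confined near a concave point and nearly satisfies a Robin condition with positive coefficient.

After a translation and a dilation, the concave point is the origin and $\kappa=1$ there. Write $\Gamma_r=\Gamma\cap B_r$. Take geodesic parallel coordinates $y=\Phi(s,\eta)$ on $\Gamma$, with $(s,\eta)\in\mathbb R\times\mathbb R^{n-2}$ and $\Phi(0,0)=0$, so that $\tau=\partial_s\Phi$ satisfies

$$|\tau|=1,\qquad\tau\cdot\partial_\eta\Phi=0,\qquad\partial_s\tau=\kappa\nu,\qquad\kappa(0)=1.\tag{4.3}$$

For $n=2$ all transverse variables are absent. Fix $\beta\in\mathbb R$ such that $\mathrm{Ai}$ and $\mathrm{Ai}'$ are both positive at $2^{1/3}(\beta+\frac12)$. Any point just to the right of the largest zero of $\mathrm{Ai}$ will do. Put

$$h=k^{-1/3},\qquad\xi=(k^2+h^{-4})^{1/2},\qquad\Theta(y)=(\xi+\beta/h)\,s(y),\qquad\alpha(x)=e^{-|x|^2/h}.$$

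**Lemma 4.5.** *There is a constant $m_0>0$ such that the following holds with $\mu_0=m_0k^{2/3}$. Given $\varepsilon>0$, for all sufficiently small $r$ and all $k\ge k_1(\varepsilon,r)$ there is a real solution $u_0\in C^\infty(\overline\Omega\cap B_{4r})$ of $\Delta u_0+k^2u_0=0$ with*

$$|u_0-\alpha\cos\Theta|\le\varepsilon\alpha,\qquad|\partial_\nu u_0-\mu_0u_0|\le\varepsilon\mu_0\alpha\qquad\text{on }\overline{\Gamma_{3r}},\tag{4.4}$$

$$|u_0|+|\nabla u_0|\le Ck^C\alpha^{1/2}\qquad\text{in }\Omega\cap B_{4r}.\tag{4.5}$$

*Proof.* Let $Y(|\cdot|)$ be the decaying fundamental solution of $1-\Delta$ in $\mathbb R^{n-1}$. It satisfies $|Y(t)|+|Y'(t)|\le Ce^{-t}$ for $t\ge1/3$, and

$$\int_{\mathbb R^{n-2}}Y(|(w,t)|)\,dw=\tfrac12e^{-t}\qquad(t>0).\tag{4.6}$$

For $y\in\Gamma_{4r}$ let $\Pi_y$ be the orthogonal projection onto $\tau(y)^\perp$, and define

$$\rho(x,y)=h^{-2}\Pi_y(x-y)+\nu(y),\qquad Z(x,y)=e^{i\xi\tau(y)\cdot(x-y)}\,Y(|\rho(x,y)|).$$

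By the choice of $\xi$, $(\Delta_x+k^2)Z=0$ away from the line $\rho=0$.

Concavity keeps this line inside the obstacle near the origin. Write $x-y=X_1\tau(y)+X''+X_n\nu(y)$ with $X''$ orthogonal to $\tau(y)$ and $\nu(y)$. For small $r$ and $x\in\overline\Omega\cap B_{4r}$, Taylor's formula for $\Gamma$ gives $X_n\ge X_1^2/4-|X''|$. Hence

$$3h^2|\rho|\ge2|X''|+X_n+h^2\ge|X''|+X_1^2/4+h^2.$$

Since also $|X_n|\le h^2(|\rho|+1)$, we obtain

$$|\rho|\ge\tfrac13,\qquad|\rho|\ge ch^{-2}\big(|x-y|^2+|\Pi_y(x-y)|\big).\tag{4.7}$$

Therefore

$$U(x)=h^{3-2n}\int_{\Gamma_{4r}}\alpha(y)e^{i\Theta(y)}Z(x,y)\,dS_y$$

is a smooth Helmholtz solution in $\overline\Omega\cap B_{4r}$. It satisfies the bound (4.5), because $|y|^2/h+c|x-y|^2/h^2\ge|x|^2/(2h)$ for small $h$.

Now let $x=\Phi(s,\eta)\in\overline{\Gamma_{3r}}$ and substitute $y=\Phi(s+ht,\eta+h^2w)$. By (4.3) we have $\tau\cdot\partial_s\tau=0$, $\tau\cdot\partial_\eta\tau=0$ and $\tau\cdot\partial_s^2\tau=-\kappa^2$. For bounded $(t,w)$, Taylor's formula thus gives

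$$
\begin{aligned}
\tau(y)\cdot(x-y)&=-ht+\kappa^2h^3t^3/6+O(h^4),\\
\tau(y)\cdot\nu(x)&=\kappa ht+O(h^2),\\
\rho(x,y)&=-(\partial_\eta\Phi)w+(1+\kappa t^2/2)\nu+O(h),\\
\alpha(y)/\alpha(x)&=e^{-2t\,x\cdot\tau}+O(h),
\end{aligned}
$$

where the coefficients on the right are evaluated at $x$. We also have

$$h^2\partial_{\nu(x)}Z=e^{i\xi\tau(y)\cdot(x-y)}\Big(ih^2\xi\,\tau(y)\cdot\nu(x)\,Y(|\rho|)+\frac{\rho\cdot\nu(x)}{|\rho|}\,Y'(|\rho|)\Big).$$

On the whole domain of integration, $h|t|\le C|x-y|$ and $h^2|w|\le C(|\Pi_y(x-y)|+|x-y|^2)$. So (4.7) gives $|\rho|\ge c(t^2+|w|)$. The rescaled integrands of $U/\alpha(x)$ and $h^2\partial_\nu U/\alpha(x)$ are therefore bounded by

$$C(1+|t|+|w|)\exp\big(C|t|+Ch|w|-ct^2-c|w|\big).$$

Apply dominated convergence and integrate in $w$ by (4.6). The Jacobian of $w\mapsto(\partial_\eta\Phi)w$ is exactly the density of $dS$. As $k\to\infty$ we obtain, uniformly on $\overline{\Gamma_{3r}}$,

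$$U=\alpha e^{i\Theta}(F_0+o(1)),\qquad h^2\partial_\nu U=\alpha e^{i\Theta}(F_1+o(1)),$$

where

$$F_j(x)=\frac12\int_{\mathbb R}(i\kappa t-1)^j\exp\Big(\frac{i\kappa^2t^3}6+i\beta t-1-\frac{\kappa t^2}2-2t\,x\cdot\tau\Big)dt .$$

These functions are continuous and independent of $r$. The numbers $F_0(0)$ and $F_1(0)$ are the value and the derivative at $z=0$ of

$$\frac12\int_{\mathbb R}e^{it^3/6+i(\beta+z)t-1-z-t^2/2}\,dt=2^{1/3}\pi e^{\beta-2/3}\,\mathrm{Ai}\big(2^{1/3}(z+\beta+\tfrac12)\big).$$

This identity follows by taking $t+i$ as the variable in the Airy integral. Both numbers are positive by the choice of $\beta$. The lemma follows with $u_0=\operatorname{Re}U/F_0(0)$ and $m_0=F_1(0)/F_0(0)$. ∎

### 4.3 Proof of Theorem 4.2

By (4.4), the quotient $\partial_\nu u_0/u_0$ is close to $\mu_0$ except in thin strips around the zeros of $\cos\Theta$. We remove the defect in these strips exactly, using a single-layer potential whose kernel hardly radiates into $\Omega$.

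**Lemma 4.6.** *There is a real function $N(X',X_n)$ on $\mathbb R^n\setminus\{0\}$, radial in $X'\in\mathbb R^{n-1}$, such that $N+2\operatorname{Re}G_1$ extends to a smooth solution of $(\Delta+1)v=0$ in $\mathbb R^n$, and*

$$|N(X)|+|\nabla N(X)|\le Ce^{-c|X|^{2/3}}\qquad\text{for }|X|\ge1,\ X_n\ge-1.\tag{4.8}$$

*Proof.* Let $p(\zeta)$ be a real, radial, compactly supported function of Gevrey class $3/2$ on $\mathbb R^{n-1}$, equal to one for $|\zeta|\le2$. With $\gamma=(|\zeta|^2-1)^{1/2}$, define the Fourier transform of $N$ in $X'$ by

$$\widehat N(\zeta,X_n)=-(1-p)\frac{e^{-\gamma|X_n|}}\gamma+2p\,\frac{\sinh(\gamma\max(-X_n,0))}\gamma .$$

The second quotient is real and entire in $\zeta$. We have $(\partial_n^2-\gamma^2)\widehat N=2\delta(X_n)$, and so $(\Delta+1)N=2\delta$. This proves the first assertion.

For $X_n\ge-1$, $X_n\ne0$, let $\sigma$ be the partial Fourier transform of $N$ or of one of its first derivatives. Cauchy's estimates and the Leibniz rule give

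$$|\partial_{\zeta_j}^l\sigma|\le C^{l+1}(l!)^{3/2}(1+|\zeta|)^{-l}.$$

Integrating by parts $l\ge n$ times yields $|X'|^l(|N|+|\nabla N|)\le C^{l+1}(l!)^{3/2}$. Optimizing over $l$ gives the bound $Ce^{-c|X'|^{2/3}}$ for $|X'|\ge1$. For $X_n\ge1$, direct integration gives the bound $Ce^{-X_n}$. Together with smoothness away from the origin, these prove (4.8). ∎

**Lemma 4.7.** *For every sufficiently small $r$ there is $c>0$ such that, for all large $k$, there exist a continuous $\mu\ge0$ with compact support in $\Gamma_{2r}$ and a nonzero $u\in H^1(\Omega)$ with compact support in $B_{2r}$ satisfying*

$$\partial_\nu u=\mu u\ \text{ on }\Gamma,\qquad\|(\Delta+k^2)u\|\le e^{-ck^{1/3}}\|u\|.$$

*Proof.* For $y\in\Gamma$ and $x\in\overline\Omega$, let $X=(X',X_n)$ consist of the components of $x-y$ tangent and normal to $\Gamma$ at $y$. Smoothness of $\Gamma$ gives $X_n\ge-C|x-y|^2$. Hence $kX_n\ge-1$ when $|x-y|\le\ell:=c_1k^{-1/2}$, for a small fixed $c_1$. Let $\chi_0$ be smooth, equal to one on $[0,1/2]$ and zero on $[1,\infty)$. For continuous densities $\sigma$ supported in $\Gamma_{3r}$, define

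$$W\sigma(x)=\int_\Gamma H(x,y)\sigma(y)\,dS_y,\qquad H(x,y)=k^{n-2}N(kX)\,\chi_0(|x-y|/\ell).$$

Near the diagonal, $H$ differs from $-2\operatorname{Re}G_k(x-y)$ by a smooth kernel. Thus $W\sigma\in H^1(\Omega)$, and the jump relation gives

$$(\partial_\nu-\mu_0)W\sigma=\sigma-Q\sigma\quad\text{on }\Gamma,$$

where $Q$ has kernel $\mu_0H-\partial_{\nu(x)}H$. For $x,y\in\Gamma$, estimate (4.8) and the bound $|\nu(x)\cdot(x-y)|\le C|x-y|^2$ imply

$$k|H|+|\partial_{\nu(x)}H|\le Ck^{n-1}\varpi(k|x-y|),\qquad\varpi(t)=t^{3/2-n}e^{-ct^{2/3}}.\tag{4.9}$$

Equip the real continuous functions on $\overline{\Gamma_{3r}}$ with the norm $\|\sigma\|_\alpha=\sup|\sigma|/\alpha$. Since $\ell/h\to0$, we have $\alpha(y)\le C\alpha(x)$ on the support of $H$. As $\varpi(|\cdot|)$ is integrable on $\mathbb R^{n-1}$, it follows that

$$\|W\sigma\|_\alpha\le Ck^{-1}\|\sigma\|_\alpha.\tag{4.10}$$

For small $\delta>0$, choose a continuous $\vartheta:\Gamma\to[0,1]$ supported in $\Gamma_{3r}\cap\{|\cos\Theta|\le2\delta\}$ and equal to one on $\Gamma_{2r}\cap\{|\cos\Theta|\le\delta\}$. Integrate (4.9) first in $\eta$ and then in $t=\Theta(y)-\Theta(x)$. Since $\mu_0\le k$ and $(\xi+\beta/h)/k\to1$, the operator $\sigma\mapsto Q(\vartheta\sigma)$ has norm at most

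$$C\sup_{t_0}\int_{|\cos(t+t_0)|\le2\delta}|t|^{-1/2}e^{-c|t|^{2/3}}\,dt\le C\delta^{1/2},$$

uniformly for small $r$ and large $k$. Fix $\delta$ so that this is at most $1/2$, and apply Lemma 4.5 with $\varepsilon=\delta/8$.

A Neumann series solves the equation

$$\sigma-Q(\vartheta\sigma)=-(\partial_\nu-\mu_0)u_0\quad\text{on }\overline{\Gamma_{3r}},$$

and gives $\|\sigma\|_\alpha\le2\varepsilon\mu_0$. Put $u_1=u_0+W(\vartheta\sigma)$. By this equation, (4.4), (4.10) and $\mu_0/k\to0$, we have for large $k$

$$\partial_\nu u_1-\mu_0u_1=(\vartheta-1)\sigma,\qquad|u_1-\alpha\cos\Theta|\le2\varepsilon\alpha\qquad\text{on }\Gamma_{2r}.$$

Where $|\cos\Theta|\le\delta$, set $\mu=\mu_0$. Where $|\cos\Theta|\ge\delta$, we have $|u_1|\ge\delta\alpha/2$, and we set $\mu=\mu_0+(\vartheta-1)\sigma/u_1$. The two definitions agree on the overlap. So $\mu$ is continuous on $\Gamma_{2r}$, and

$$\partial_\nu u_1=\mu u_1,\qquad|\mu-\mu_0|\le4\varepsilon\mu_0/\delta=\mu_0/2.$$

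Take $\chi\in C_c^\infty(B_{2r})$ equal to one on $B_r$ and constant along normals in a thin collar of $\Gamma$. Then $u=\chi u_1$ satisfies the same Robin condition, and we may cut $\mu$ off outside $\operatorname{supp}\chi$.

It remains to estimate $f=(\Delta+k^2)u$. In $\Omega$, the function $(\Delta_x+k^2)H$ is supported where $\ell/2\le|x-y|\le\ell$. By (4.8) it is $O(k^Ce^{-c(k\ell)^{2/3}})$, and $(k\ell)^{2/3}$ is a constant multiple of $k^{1/3}$. For the commutator $[\Delta,\chi]u_1$ we use (4.5) and

$$|W(\vartheta\sigma)|+|\nabla W(\vartheta\sigma)|\le Ck^C(1+|\log d|)\,\alpha,$$

which follows from $|H|+|\nabla_xH|\le Ck^C|x-y|^{1-n}$. Since $\alpha\le e^{-r^2k^{1/3}}$ on $\operatorname{supp}\nabla\chi$, we conclude that $\|f\|\le e^{-ck^{1/3}}$ for large $k$.

Finally, $|u|\ge c$ on $\Gamma_{c/k}$, and $\mu\ge0$ implies $\|\nabla u\|^2\le k^2\|u\|^2+\|f\|\|u\|$. The trace inequality then gives $\|u\|\ge k^{-C}$. Decreasing $c$ completes the proof. ∎

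*Proof of Theorem 4.2.* Take $r$ so small that $B_{2r}\subset B$. For each large $k$, apply Lemma A.1 of the appendix to the function $u$ of Lemma 4.7. This gives $D$ and $v$ satisfying (4.1), with a smaller constant $c$. Since $v$ has compact support in $B$, it also satisfies (2.1) for every $D'$ with $D'\cap B=D$, and it is outgoing. By uniqueness $v=-\mathcal R_{D'}(k)(\Delta+k^2)v$, which proves point 1.

For point 2, choose disjoint balls $B^j\subset B$ centered at concave points, and let $c_j$ be their constants in point 1. Choose $k_j\ge j$ so large that point 1 applies in $B^j$ and $\epsilon(k_j)\le c_j$. The union of the resulting sets $D_j$ has the required property. ∎

### 4.4 Proof of Theorem 4.3

Let $u=\mathcal R_D(k)f$ with $k$ large. The boundary conditions will be used only through the identity $\langle\partial_\nu u,u\rangle=0$.

*A layer of thickness $1/k$.* Let $\ell=c_2/k$. Let $\chi$ be the piecewise linear function of $d$ that equals one for $d\le3\ell$ and zero for $d\ge4\ell$. Testing (1.1) with $\chi^2\bar u$ gives

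$$\|\nabla(\chi u)\|^2=k^2\|\chi u\|^2+\|u\nabla\chi\|^2+\operatorname{Re}\int_\Omega\chi^2f\bar u\,dx .$$

Poincaré's inequality along normals gives $\|\chi u\|\le C\ell\|\nabla(\chi u)\|$. For small fixed $c_2$ we deduce that

$$\|u\|_{1,k,\{d<3\ell\}}\le Ck\|u\|_{L^2(3\ell<d<4\ell)}+C\|f\|.\tag{4.11}$$

*A collar of fixed thickness.* Use coordinates $x=y+t\nu(y)$ in a collar $\{0<d<2\delta\}\subset\Omega_R$, with $dx=j\,dS\,dt$. Up to a bounded potential,

$$j^{1/2}\Delta j^{-1/2}=\partial_t^2-A(t).$$

Here $A(t)\ge0$ is an elliptic operator in divergence form on $\Gamma$, and $|\langle A'w,w\rangle|\le C_1\langle Aw,w\rangle$ for some $C_1\ge1$. With $M=6C_1$ and a parameter $L\ge1$, define a weight by

$$\psi(0)=0,\qquad\psi'(t)=Lk\,(e^{Mt}+1-e^{-kt}).$$

For $k\ge2M$ it satisfies

$$\psi'\ge Lk,\qquad\psi''\ge3C_1\psi',\qquad\psi''\ge Lk(1+ke^{-kt}),\qquad\psi'''\le\tfrac12\psi'\psi''.$$

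Let $v\in H^2$ have compact support in the collar, and put $w=e^\psi v$ and

$$F=e^\psi(\partial_t^2-A+k^2)v=w''-2\psi'w'+(\psi'^2-\psi''+k^2-A)w .$$

Write $|\cdot|$ for the norm of $L^2(\Gamma)$. Pairing $F$ with $w$ and with $2w'$ and integrating in $t$ gives

$$\int\langle Aw,w\rangle\le\int\big((\psi'^2+k^2)|w|^2+|F||w|\big),$$

$$\int\big(4\psi'|w'|^2+(2\psi'\psi''-\psi''')|w|^2\big)=\int\big(\langle A'w,w\rangle-2\operatorname{Re}\langle F,w'\rangle\big).$$

The right side of the first inequality is at most $\int(3\psi'^2|w|^2+|F|^2/\psi')$. Inserting this in the second relation yields $\int\psi'\psi''|w|^2\le C\int|F|^2/\psi'$. Hence

$$L^3k^3\int(1+ke^{-kt})e^{2\psi}|v|^2\,dt\le C\int e^{2\psi}|(\partial_t^2-A+k^2)v|^2\,dt,\tag{4.12}$$

with $C$ independent of $L$. For large $k$ the bounded potential may be added to the operator.

Apply (4.12) to $v=j^{1/2}\chi_1(t)u$, where $\chi_1\in C_c^\infty(\ell,2\delta)$ equals one on $[2\ell,\delta]$ and $\chi_1'=O(k)$, $\chi_1''=O(k^2)$. By (4.11), the commutator on $[\ell,2\ell]$ contributes at most

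$$Ce^{2\psi(2\ell)}\big(k^4\|u\|_{L^2(3\ell<d<4\ell)}^2+k^2\|f\|^2\big).$$

The left side of (4.12) is at least $cL^3k^4e^{2\psi(2\ell)}\|u\|^2_{L^2(3\ell<d<4\ell)}$. A large fixed $L$ therefore absorbs the first term, and we obtain

$$\|u\|_{L^2(d<\delta)}\le e^{Ck}\big(\|f\|+\|u\|_{H^1(\delta<d<2\delta)}\big).\tag{4.13}$$

*The interior region.* Put $\mathcal N=\|u\|_{H^1(\Omega_{R+3})}+\|f\|$ and $O=\{R+1<|x|<R+2\}$. The energy identity and the representation of $u$ outside $B_{R+1}$ by the free outgoing resolvent give

$$\mathcal N\le k^C\big(\|u\|_{L^2(\Omega_{R+2})}+\|f\|\big).$$

We use the interior interpolation inequality of [14]. If $\mathcal U$ is a bounded connected open set and $\mathcal U_0,\mathcal U_1\Subset\mathcal U$ are nonempty and open, then for some $\theta\in(0,1)$

$$\|U\|_{H^1(\mathcal U_1)}\le C\big(\|U\|_{H^1(\mathcal U)}+\|\Delta U\|_{L^2(\mathcal U)}\big)^{1-\theta}\big(\|U\|_{L^2(\mathcal U_0)}+\|\Delta U\|_{L^2(\mathcal U)}\big)^\theta .$$

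Apply it to $U=e^{kx_0}u(x)$ on $(-1,1)\times\Omega_{R+3}$ to estimate $u$ on $\Omega_{R+2}\cap\{d>\delta\}$. Together with (4.13), this gives $\mathcal N\le e^{Ck}\mathcal N^{1-\theta}(\|f\|+\|u\|_{L^2(O)})^\theta$, that is,

$$\mathcal N\le e^{C_2k}\big(\|f\|+\|u\|_{L^2(O)}\big).\tag{4.14}$$

*The far field.* For $r=|x|\ge R$, let $y_l(r)$ be the coefficients of $r^{(n-1)/2}u$ in an orthonormal basis of spherical harmonics. They satisfy

$$y_l''=(\beta_lr^{-2}-k^2)y_l,\qquad\beta_l\ge-\tfrac14,\qquad y_l\sim c_le^{ikr},$$

and Green's formula gives $k\sum|c_l|^2\le\|f\|\mathcal N$. Let $T\ge2(R+2)$.

If $\beta_l\le T^2k^2$, the logarithmic derivative of $|y_l'|^2+k^2|y_l|^2$ is bounded in modulus by $T^2k/r^2$. Hence $|y_l|^2\le2e^{T^2k/R}|c_l|^2$.

If $\beta_l>T^2k^2$, then $|y_l|^2$ is nonincreasing, because $t|H^{(1)}_p(t)|^2$ decreases for $p>1/2$ [23, §13.74]. Moreover $(|y_l|^2)''\ge(Tk/(R+2))^2|y_l|^2$ on $[R,R+2]$. By comparison, $|y_l(r)|^2\le2e^{-Tk/(R+2)}|y_l(R)|^2$ for $r\ge R+1$.

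Summing over $l$ and using the trace theorem, we find that

$$\|u\|_{L^2(O)}^2\le2e^{T^2k/R}\|f\|\mathcal N+Ce^{-Tk/(R+2)}\mathcal N^2.$$

Insert this in the square of (4.14) and fix $T$ large enough to absorb the last term. The result is $\mathcal N\le e^{Ck}\|f\|$. ∎

## 5 Energy decay and Galerkin approximation

Let $u(t)$ solve the wave equation in $\Omega$ under the conditions (2.1), with data in $V_D\times L^2(\Omega)$ supported in $B_R$. Its local energy is

$$\mathcal E_R(t)=\int_{\Omega_R}\big(|\nabla u|^2+|\partial_tu|^2\big)\,dx.$$

**Corollary 5.1.** *If $K$ is convex and $n$ is odd, then $\mathcal E_R(t)\le Ce^{-ct}\mathcal E_R(0)$ for $t\ge0$, uniformly in $D$. If $K$ is not convex, in any dimension, there is a set $D$ such that for every $t$ the supremum of $\mathcal E_R(t)/\mathcal E_R(0)$ over all such data equals one.*

*Proof.* Let $\chi(t)$ be smooth, zero for $t\le0$ and one for $t\ge1$. The function $w=\chi u$ solves the wave equation with a source $F$ supported in $[0,1]\times\overline{\Omega_{R+1}}$, and $\|F\|_{L^2}^2\le C\mathcal E_R(0)$. Its Fourier–Laplace transform is $\hat w(k)=\mathcal R_D(k)\hat F(k)$ for $\operatorname{Im}k>0$.

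By Theorem 4.1 with radius $R+1$, the restriction of $(\nabla\hat w,k\hat w)$ to $\Omega_{R+1}$ lies in the Hardy space of a strip about the real axis. The Paley–Wiener theorem gives

$$\int_1^\infty e^{ct}\mathcal E_{R+1}(t)\,dt\le C\mathcal E_R(0).$$

The local energy inequality gives $\mathcal E_R(t)\le\mathcal E_{R+1}(t')$ for $t-1\le t'\le t$, and the first assertion follows.

For the second, take $D$ from Theorem 4.2, point 2, with the corresponding functions $v_j$ of (4.1). By Duhamel's formula, the solution with data $(v_j,-ik_jv_j)$ differs from $e^{-ik_jt}v_j$ by at most $|t|\|v_j\|$ in the energy norm. The data have energy norm at least $k_j\|v_j\|$, so the ratio of energies tends to one as $j\to\infty$. ∎

**Corollary 5.2.** *Let $K$ be convex and $k\ge s_1$. For every $D$ and every finite-dimensional subspace $S\subset X_D$, the Galerkin approximation $g_S\in S$ to the solution $g$ of (3.2) exists and is unique, and*

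$$k^{-1/2}\|P(k)(g-g_S)\|_{1,k,\Omega_R}+|g-g_S|_k\le C\inf_{g'\in S}|g-g'|_k,$$

*with $C$ independent of $k$, $D$ and $S$.*

*Proof.* Apply Céa's lemma with (3.6), and then (3.7). ∎

No resolution condition is imposed on $S$, which may for instance contain singular functions adapted to the junctions. The corollary concerns the exact operator $\Lambda(k)$ and does not include errors made in evaluating it.

## 6 Conclusions

Among smooth connected obstacles, convexity is necessary and sufficient for high-frequency stability under all Zaremba boundary conditions. The worst-case norm of the solution operator is either of order $1/k$ or at least $\exp(ck^{1/3})$.

The upper bound $\exp(Ck)$ cannot be improved in general, since some sound-soft cavities attain it along a sequence of wavenumbers [3]. Whether the exponent $1/3$ is optimal for obstacles that trap no rays is not decided here. The trapping sets of Theorem 4.2 either depend on $k$ or have infinitely many components, so the theorem does not assert instability for a fixed partition with finitely many junctions.

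## A Appendix: Robin conditions as limits of Zaremba conditions

The following lemma is a form of the classical homogenization results of [6, 9]. We include a proof, by the method of oscillating test functions, since we need a variable coefficient on a curved boundary.

**Lemma A.1.** *Let $B$ be an open ball and let $\mu\ge0$ be continuous with compact support in $\Gamma\cap B$. Suppose that $u\in H^1(\Omega)$ has compact support in $B$, that $\Delta u\in L^2(\Omega)$, and that $\partial_\nu u=\mu u$. Then there are finite unions $D_\varepsilon\subset\Gamma\cap B$ of disjoint smooth discs, with measure tending to zero, and functions $u_\varepsilon$ with compact support in $B$ that satisfy (2.1) for $D_\varepsilon$, such that $u_\varepsilon\to u$ and $\Delta u_\varepsilon\to\Delta u$ in $L^2(\Omega)$ as $\varepsilon\to0$.*

*Proof.* Choose a maximal $4\varepsilon$-separated set of points $y_i\in\Gamma$, and partition $\Gamma$ into cells $S_i\subset B(y_i,4\varepsilon)$. Put $q_i=\int_{S_i}\mu\,dS=O(\varepsilon^{n-1})$, and discard the indices with $q_i=0$. Near $y_i$, flatten $\Gamma$ by graph coordinates $X$ centered at $y_i$. The metric is then $I+O(\varepsilon)$ for $|X|\le\varepsilon$.

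Let $T_i$ be even in $X_n$, equal to one on a disc $\{X_n=0,\ |X'|\le r_i\}$, and harmonic elsewhere, chosen as follows. For $n\ge3$ take the equilibrium potential of the disc whose capacity (Dirichlet energy) is $2q_i$, so that $r_i=O(\varepsilon^{(n-1)/(n-2)})$. For $n=2$ take

$$r_i=\varepsilon e^{-\pi/q_i},\qquad T_i=1-\frac{q_i}\pi\log\big|\zeta+\sqrt{\zeta^2-1}\big|,\qquad\zeta=\frac{X_1+iX_2}{r_i},$$

with $\sqrt{\zeta^2-1}\sim\zeta$ at infinity. In both cases $r_i=o(\varepsilon)$, and the flux of $-\nabla T_i$ through upper hemispheres surrounding the disc is $q_i$. Also $|T_i|+\varepsilon|\nabla T_i|\le Cq_i\varepsilon^{2-n}$ for $\varepsilon/2\le|X|\le\varepsilon$. Let $D_\varepsilon$ be the union of the corresponding discs on $\Gamma$. Its measure tends to zero.

Put $w_i=\chi_0(|X|/\varepsilon)T_i$, with $0\le\chi_0\le1$ as in Section 4.3. Then $|w_i|\le1$ and $\|\nabla w_i\|^2\le Cq_i$. In $X_n>0$, the function $g_i=\Delta_Xw_i$ satisfies $|g_i|\le C/\varepsilon$ and $\int g_i\,dX=q_i$. Since $\partial_nw_i=0$ on the plane outside the disc,

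$$\int\nabla_Xw_i\cdot\nabla_Xv\,dX=-\int g_iv\,dX\qquad\text{for }v\in V_{D_\varepsilon}.$$

Let $\bar v_i$ be the mean of $v$ over $\Omega_i=\Omega\cap B(y_i,5\varepsilon)$. By the scaled Poincaré and trace inequalities, both $\int g_iv\,dX$ and $\int_{S_i}\mu v\,dS$ differ from $q_i\bar v_i$ by at most $C\varepsilon^{n/2}\|\nabla v\|_{L^2(\Omega_i)}$. The error due to flattening obeys the same bound. There are $O(\varepsilon^{1-n})$ sets $\Omega_i$, and they have bounded overlap. Hence $w_\varepsilon=\sum w_i$ satisfies

$$\Big|\int_\Omega\nabla w_\varepsilon\cdot\nabla v\,dx+\int_\Gamma\mu v\,dS\Big|\le C\varepsilon^{1/2}\|\nabla v\|\qquad(v\in V_{D_\varepsilon}).\tag{A.1}$$

Moreover $w_\varepsilon\to0$ strongly in $L^2(\Omega)$ and weakly in $H^1(\Omega)$.

Let $F=(1-\Delta)u$ and $v_\varepsilon=\mathcal R_{D_\varepsilon}(i)F$. This family is bounded in $H^1(\Omega)$. Let $v$ be a weak limit. Test the equation for $v_\varepsilon$ with $(1-w_\varepsilon)\phi$, where $\phi\in C_c^\infty(\mathbb R^n)$, and apply (A.1) to $\phi v_\varepsilon$. In the limit,

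$$\int_\Omega(\nabla v\cdot\nabla\phi+v\phi)\,dx+\int_\Gamma\mu v\phi\,dS=\int_\Omega F\phi\,dx .$$

Since $\mu\ge0$, this problem has a unique solution, so $v=u$. Thus $v_\varepsilon\to u$ and $\Delta v_\varepsilon=v_\varepsilon-F\to\Delta u$ in $L^2$ on bounded subsets of $\Omega$.

Finally, take $\chi\in C_c^\infty(B)$ equal to one near $\operatorname{supp}u$, with $\partial_\nu\chi=0$ on $\Gamma$. Near $\operatorname{supp}\nabla\chi$ we have $F=0$ and $v_\varepsilon\to0$ in $L^2$. Caccioppoli's inequality then gives $[\Delta,\chi]v_\varepsilon\to0$ in $L^2$. The functions $u_\varepsilon=\chi v_\varepsilon$ have the required properties. ∎
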